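\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Degree complexity of matrix inversion]{Degree complexity of matrix inversion on symmetric matrices: A proof without blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Birational maps; degree complexity; Hadamard inverse; anticirculant matrices.}
\subjclass[2020]{32H50, 14E05.}

\begin{abstract}
Let $K$ be the birational map which replaces the entries of a $q\times q$ matrix by their reciprocals and then inverts the resulting matrix. Truong, building on work of Bellon--Viallet and Bedford--Truong, showed that $K$ has the same degree complexity on general, symmetric and circulant matrices, namely the largest modulus of a root of $\lambda^2-(q^2-4q+2)\lambda+1$. We give a short, self-contained proof of the whole statement. A permutation of the columns makes every circulant matrix symmetric, and this places the symmetric case between the other two. Those two are handled by counting degrees and orders of vanishing of polynomials.
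\end{abstract}
\maketitle

\section{Introduction}

Let $q\geq 3$, and let $\mathcal{M}_q$ be the vector space of complex $q\times q$ matrices. The matrix inverse $I(x)=x^{-1}$ and the Hadamard inverse $J(x)=(1/x_{i,j})$ are birational involutions of $\mathbb{P}(\mathcal{M}_q)$. Their composition $K=I\circ J$ arises in lattice statistical mechanics (see \cite{AMV}). It preserves the space $\mathcal{S}_q$ of symmetric matrices and the space $\mathcal{C}_q$ of circulant matrices, in which $x_{i,j}$ depends only on $j-i$ modulo $q$. The degree complexity of $K$ on such a subspace $\mathcal{T}$ is
\[
\delta(K|\mathcal{T})=\lim_{n\to\infty}\deg(K^n|\mathcal{T})^{1/n},
\]
where $K^n|\mathcal{T}$ is viewed as a self-map of $\mathbb{P}(\mathcal{T})$. We omit $\mathcal{T}$ when it is $\mathcal{M}_q$.

Bellon and Viallet \cite{BV} computed $\delta(K|\mathcal{C}_q)$; see also Bedford and Kim \cite{BK}. On numerical evidence, Angl\`es d'Auriac, Maillard and Viallet \cite{AMV} conjectured that $\delta(K)$ and $\delta(K|\mathcal{S}_q)$ take the same value. This was proved for $\delta(K)$ by Bedford and Truong \cite{BT}, and for $\delta(K|\mathcal{S}_q)$ by Truong \cite{T}. Our aim is a simpler proof of the combined statement, which is the main theorem of \cite{T}.

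\begin{theorem}\label{main}
Let $q\geq 3$, and let $\lambda_q$ be the largest modulus of a root of $\lambda^2-(q^2-4q+2)\lambda+1$. Then
\[
\delta(K|\mathcal{S}_q)=\delta(K)=\delta(K|\mathcal{C}_q)=\lambda_q .
\]
\end{theorem}

We will show that there is a constant $C$, depending only on $q$, such that
\begin{equation}\label{chain}
\lambda_q^n\leq \deg(K^n|\mathcal{C}_q)\leq \deg(K^n|\mathcal{S}_q)\leq \deg(K^n)\leq Cn^3\lambda_q^n\qquad(n\geq1).
\end{equation}
No result of the papers cited above is assumed. We now explain how these inequalities relate to the earlier proofs.

The second inequality is the main new point. In \cite{T}, the lower bound for $\delta(K|\mathcal{S}_q)$ requires six stages of blowups, a study of the orbits of the exceptional hypersurfaces, and a computation in a quotient of the Picard group. Restricting to $\mathcal{S}_q\cap\mathcal{C}_q$ gives no shortcut: for $q=5$ the degree complexity there is $1$ (see \cite{AMV}). However, $\mathcal{S}_q$ also contains the anticirculant matrices, in which $x_{i,j}$ depends only on $i+j$ modulo $q$, and on these the iterates of $K$ have exactly the same degrees as on $\mathcal{C}_q$. Anticirculant matrices are classical (see \cite{D}), and the behavior of $I$ and $J$ under permutations is noted in \cite[\S2]{BT}, but we have not seen them used for this comparison. This observation replaces the whole construction of \cite{T}.

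The two outer inequalities supply what \cite{T} quotes from earlier work. For the first we claim no novelty. Our argument is the computation of \cite[\S2]{BK}, written in terms of multiplicities in the manner of \cite[\S4]{AMV}. The last gives the bound $\delta(K)\leq\lambda_q$, which is obtained in \cite{BT} from three stages of blowups and the spectrum of an operator on a Picard group of rank $2q^2+2$. We obtain it from one lemma on polynomials and a $3\times3$ matrix. The conditions in that lemma are suggested by the blowup centers and the scaling symmetry used in \cite{BT}. The general idea of following orders of vanishing under repeated pullback appears in \cite{AMV}, and is developed systematically by Alonso, Suris and Wei \cite{ASW}.

The plan of the paper is the following. Section 2 recalls elementary facts, among them the third inequality in \eqref{chain}. Section 3 proves the second inequality, and Section 4 the first. Section 5 proves the last one and concludes the proof of Theorem \ref{main}.

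\section{Basic properties of degrees and orders of vanishing}

A rational self-map $g$ of a projective space is represented by a tuple of forms (homogeneous polynomials) of a common degree. The representation is \emph{reduced} if the forms have no common factor. In that case their degree is $\deg(g)$, and their common zero set is the indeterminacy locus of $g$, which has codimension at least $2$. Every representation has degree at least $\deg(g)$.

Borrowing a term from \cite{AMV}, we call a linear subspace $\mathcal{T}\subset\mathcal{M}_q$ \emph{admissible} if, for generic $x\in\mathcal{T}$, the matrices $I(x)$ and $J(x)$ are defined and lie in $\mathcal{T}$. Then $I$ and $J$ restrict to birational involutions of $\mathbb{P}(\mathcal{T})$. The spaces $\mathcal{M}_q$, $\mathcal{S}_q$ and $\mathcal{C}_q$ are admissible. The following fact is standard.

\begin{lemma}\label{restrict}
If $\mathcal{T}'\subset\mathcal{T}$ are admissible, then $\deg(K^n|\mathcal{T}')\leq\deg(K^n|\mathcal{T})$ for all $n\geq 1$.
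\end{lemma}
\begin{proof}
Since $I$ and $J$ are birational on $\mathbb{P}(\mathcal{T}')$, the $2n$ inversions which make up $K^n$ can be carried out one after another at a generic point of $\mathcal{T}'$. Such a point is not indeterminate for $K^n|\mathcal{T}$. Hence a reduced representation of $K^n|\mathcal{T}$ does not vanish identically on $\mathcal{T}'$, and its restriction represents $K^n|\mathcal{T}'$.
\end{proof}

We write $\ord_zP$ for the order of vanishing of a polynomial $P$ at a point $z$. It is additive on products, and the set $\{z:\ord_zP\geq m\}$ is closed. If a map $h$ is holomorphic near $z$, then $\ord_z(P\circ h)\geq\ord_{h(z)}P$, with equality when $h$ is locally biholomorphic. Finally, for a $k\times k$ matrix $z$ we have
\begin{equation}\label{corank}
\ord_z\det=k-\operatorname{rank}z .
\end{equation}
Indeed, multiplication on both sides by invertible matrices reduces this to the evident case $z=\operatorname{diag}(1,\dots,1,0,\dots,0)$.

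From now on, rows, columns and coordinates are indexed by $\mathbb{Z}/q\mathbb{Z}$.

\section{Construction of the space $\mathcal{H}_q$}

Let $\sigma=\sigma^{-1}$ be the matrix of the permutation $j\mapsto-j$, and put
\[
\mathcal{H}_q=\{x\sigma: x\in\mathcal{C}_q\}.
\]
If $x_{i,j}=u_{j-i}$, then $(x\sigma)_{i,j}=x_{i,-j}=u_{-i-j}$. Thus $\mathcal{H}_q$ is the space of anticirculant matrices, and $\mathcal{H}_q\subset\mathcal{S}_q$.

\begin{proposition}\label{compare}
The space $\mathcal{H}_q$ is admissible, and for all $n\geq1$,
\[
\deg(K^n|\mathcal{C}_q)=\deg(K^n|\mathcal{H}_q)\leq\deg(K^n|\mathcal{S}_q).
\]
\end{proposition}
\begin{proof}
Let $\tau$ denote transposition, which preserves $\mathcal{C}_q$ and commutes with $K$. Every circulant matrix $y$ satisfies $y_{-i,-j}=y_{j,i}$, that is, $\sigma y=\tau(y)\sigma$. So for generic $x\in\mathcal{C}_q$,
\[
J(x\sigma)=J(x)\sigma,\qquad I(x\sigma)=\sigma I(x)=\tau(I(x))\sigma .
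\]
Hence $\mathcal{H}_q$ is admissible, and $K^n(x\sigma)=\tau^n(K^n(x))\sigma$. The maps $K^n|\mathcal{H}_q$ and $K^n|\mathcal{C}_q$ therefore differ by linear isomorphisms of the source and target, so they have the same degree. The inequality is Lemma \ref{restrict}.
\end{proof}

\section{A lower bound for $\delta(K|\mathcal{C}_q)$}

Identify the circulant matrix $(u_{j-i})$ with the vector $u\in\mathbb{C}^q$, so that $J(u)=(1/u_j)$. Let $\omega$ be a primitive $q$-th root of unity and let $F=(\omega^{jk})$. Denote the standard basis vectors by $e_j$, and put $f_j=Fe_j$. Then
\begin{equation}\label{points}
F^2=q\sigma,\qquad Ff_j=qe_{-j},\qquad J(f_j)=f_{-j}.
\end{equation}
The matrix $(u_{j-i})$ has eigenvalue $(Fu)_k$ on the vector $f_k$, so $I=F^{-1}\circ J\circ F$ on $\mathcal{C}_q$. As maps of $\mathbb{P}^{q-1}$ we thus have $K|\mathcal{C}_q=\sigma\circ(F\circ J)^2$. Since $\sigma$ commutes with $F$ and $J$,
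\begin{equation}\label{half}
\deg(K^n|\mathcal{C}_q)=D_{2n},\qquad\text{where } D_n=\deg\big((F\circ J)^n\big).
\end{equation}

Let $g$ be a birational self-map of $\mathbb{P}^{q-1}$ with reduced representation $(g_k)$. We define its \emph{type} to be the triple $(D,a,b)$, where
\[
D=\deg(g),\qquad a=\sum_j\min_k\ord_{e_j}g_k,\qquad b=\sum_j\min_k\ord_{f_j}g_k .
\]

\begin{lemma}\label{type}
If $g$ has type $(D,a,b)$, then $g\circ F$ has type $(D,b,a)$, and $g\circ J$ has type $(D',(q-1)D'-D,b)$, where $D'=(q-1)D-a$.
\end{lemma}
\begin{proof}
The first claim holds because $F$ exchanges the sets $\{e_j\}$ and $\{f_j\}$ in $\mathbb{P}^{q-1}$.

For the second, let $p_j$ be the largest exponent of $u_j$ occurring in the forms $g_k$. Then $\min_k\ord_{e_j}g_k=D-p_j$, so $\sum_jp_j=qD-a=D+D'$. The forms
\[
g_k'(u)=g_k(J(u))\prod_ju_j^{p_j}
\]
have degree $D'$ and represent $g\circ J$. By the choice of $p_j$, no $u_j$ divides all of them. Their common zero set in $(\mathbb{C}^*)^q$ has codimension at least $2$, since $J$ is an automorphism of $(\mathbb{C}^*)^q$. So the representation $(g'_k)$ is reduced.

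Some monomial of some $g_k$ is free of $u_j$, so the largest exponent of $u_j$ in the $g_k'$ is again $p_j$. The second entry of the type is therefore $\sum_j(D'-p_j)=(q-1)D'-D$. The third entry is still $b$, because $J$ permutes the points $f_j$, and these lie in $(\mathbb{C}^*)^q$.
\end{proof}

\begin{proposition}\label{lower}
For all $n\geq1$ we have $\deg(K^n|\mathcal{C}_q)\geq\lambda_q^n$.
\end{proposition}
\begin{proof}
As $\lambda_3=1$, we may assume that $q\geq4$. Define $\rho\geq1$ by $\rho+\rho^{-1}=q-2$. Then $\rho^2+\rho^{-2}=q^2-4q+2$, so $\lambda_q=\rho^2$.

Let $(D_n,a_n,b_n)$ be the type of $(F\circ J)^n$. It is $(1,0,0)$ for $n=0$, and Lemma \ref{type} gives
\[
D_{n+1}=(q-1)D_n-b_n,\qquad a_{n+1}=(q-1)D_{n+1}-D_n,\qquad b_{n+1}=a_n .
\]
Hence $D_1=q-1$, $D_2=(q-1)^2$, and $D_{n+3}=(q-1)(D_{n+2}-D_{n+1})+D_n$. The last relation says that $D_{n+2}-(q-2)D_{n+1}+D_n$ is independent of $n$. Its value at $n=0$ is $q$, so
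\[
D_{n+2}-\rho D_{n+1}=\rho^{-1}(D_{n+1}-\rho D_n)+q .
\]
Since $D_1>\rho D_0$, induction gives $D_{n+1}>\rho D_n$ for all $n$. Thus $D_{2n}\geq\rho^{2n}=\lambda_q^n$, and we conclude by \eqref{half}.
\end{proof}

\section{An upper bound for $\delta(K)$}

For an upper bound, any representation of $K^n$ of small enough degree will do, whether or not it is reduced. Given integers $d,p,m$, let $V(d,p,m)$ be the set of nonzero forms $P$ of degree $qd+1$ on $\mathcal{M}_q$ such that:
\begin{itemize}
\item[a)] every monomial of $P$ has degree at least $d$ in the variables of each row, and in the variables of each column;
\item[b)] $P$ has degree at most $p$ in each single variable;
\item[c)] $\ord_zP\geq m$ at every matrix $z$ of rank $1$.
\end{itemize}
We write $\Pi(x)=\prod_{i,j}x_{i,j}$, and $\adj(x)=\det(x)\,x^{-1}$ for the adjugate matrix.

\begin{lemma}\label{pull}
Put $D=qd+1$ and
\begin{equation}\label{recursion}
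p'=D-2d+p-m,\quad d'=qp'-(D-d-m),\quad m'=(q-2)D-(q-1)m .
\end{equation}
If $P\in V(d,p,m)$, then
\[
P'(x):=\Pi(x)^{p'}\det(J(x))^{D-m}\,P(K(x))
\]
belongs to $V(d',p',m')$.
\end{lemma}
\begin{proof}
Let $Q=(P\circ\adj)/\det^m$, so that $P'=\Pi^{p'}\cdot(Q\circ J)$. We first establish three properties of $Q$.

\smallskip
1) \emph{$Q$ is a form of degree $(q-1)D-qm$.} Write $P\circ\adj=\det^k\cdot\, G$, where $G$ is a polynomial not divisible by $\det$. Since $\det$ is irreducible, there is a matrix $z$ of rank $q-1$ with $G(z)\neq0$. Then $\adj(z)$ has rank $1$, so \eqref{corank} and c) give
\[
k=\ord_z(P\circ\adj)\geq\ord_{\adj(z)}P\geq m .
\]

2) \emph{$Q$ has degree at most $D-d-m$ in each row and in each column, and at most $p'$ in each variable.} The $(k,l)$ entry of $\adj(x)$ is, up to sign, the minor of $x$ which omits row $l$ and column $k$. So each monomial of $P$ turns into a product of $D$ such minors. Fix $i$ and $j$. By a), at least $d$ of these minors omit row $i$, and at least $d$ omit column $j$. By b), at most $p$ omit both. Hence at least $2d-p$ of them are free of $x_{i,j}$. A minor has degree at most $1$ in any row, column or variable. It follows that $P\circ\adj$ has degree at most $D-d$ in row $i$ and in column $j$, and at most $D-2d+p$ in $x_{i,j}$. Division by $\det^m$ subtracts $m$ from each of these degrees.

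\smallskip
3) \emph{$\ord_zQ\geq m'$ at every matrix $z$ of rank $1$.} By \eqref{corank}, every entry of $\adj$ has order at least $q-2$ at $z$, and $\det$ has order exactly $q-1$. Thus $\ord_zQ\geq(q-2)D-(q-1)m$.

\smallskip
Now $P'$ is obtained from $Q$ by replacing each monomial $\prod x_{i,j}^{\beta_{i,j}}$ with $\prod x_{i,j}^{p'-\beta_{i,j}}$. By 2), $P'$ is a polynomial which satisfies a) and b) with $d'$ and $p'$. By 1), it is homogeneous of degree
\[
q^2p'-(q-1)D+qm=qd'+D-qd=qd'+1 .
\]
On the set of matrices with no zero entry, $J$ is biholomorphic and preserves the property of having rank $1$. So 3) gives $\ord_zP'\geq m'$ for every $z$ of rank $1$ in this set. Such $z$ are dense among all matrices of rank $1$, and c) follows.
\end{proof}

\begin{proposition}\label{upper}
There is a constant $C$ such that $\deg(K^n)\leq Cn^3\lambda_q^n$ for all $n\geq1$.
\end{proposition}
\begin{proof}
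Define $v_n=(d_n,p_n,m_n)$ by iterating \eqref{recursion} from $v_0=(0,1,0)$. The coordinates $x_{i,j}$ lie in $V(v_0)$ and represent the identity map. In Lemma \ref{pull}, the factor which multiplies $P\circ K$ is the same for all $P\in V(d,p,m)$. By induction, $K^n$ is therefore represented by forms in $V(v_n)$, and so $\deg(K^n)\leq qd_n+1$.

In terms of column vectors, \eqref{recursion} reads $v_{n+1}=Lv_n+w$, where
\[
L=\begin{pmatrix}q^2-3q+1&q&1-q\\ q-2&1&-1\\ q(q-2)&0&1-q\end{pmatrix},\qquad
w=\begin{pmatrix}q-1\\1\\q-2\end{pmatrix}.
\]
The matrix $L$ has trace $q^2-4q+3$ and determinant $1$, and it fixes the vector $(q,2,q(q-2))$. Its characteristic polynomial is thus
\[
(\lambda-1)\big(\lambda^2-(q^2-4q+2)\lambda+1\big),
\]
and its spectral radius is $\lambda_q\geq1$. The Jordan form gives $\|L^n\|=O(n^2\lambda_q^n)$. Hence $v_n=L^nv_0+\sum_{k=0}^{n-1}L^kw$ has norm $O(n^3\lambda_q^n)$.
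\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The four inequalities in \eqref{chain} are given, from left to right, by Proposition \ref{lower}, Proposition \ref{compare}, Lemma \ref{restrict} and Proposition \ref{upper}. Taking $n$-th roots and letting $n\to\infty$, we find that the three limits $\delta(K|\mathcal{C}_q)$, $\delta(K|\mathcal{S}_q)$ and $\delta(K)$ exist and equal $\lambda_q$.
\end{proof}

\end{document}
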